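\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\sm}{\setminus}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{Nearly nested neighborhoods and twins in balanced graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In [Linear balanceable and subcubic balanceable graphs, {\it Journal of Graph Theory}, 75:150--166, 2014], Aboulker, Radovanovi\'c, Trotignon, Trunck and Vu\v{s}kovi\'c showed that a balanced bipartite graph has a vertex of degree at most 2 if it has no cycle of length 4, and a pair of twins if it is cubic. We prove a theorem on all balanced bipartite graphs that contains both statements: if the minimum degree is at least 3, then either there are twins, or all but at most one of the neighbors of some vertex are adjacent to a single vertex of larger degree. The exceptional neighbor cannot be avoided, however large the minimum degree is. It follows that every regular balanced graph of degree at least 3 has twins. From this we obtain the classification of vertex-transitive balanced graphs conjectured by Morris, Spiga and Webb, and a classification of the edge-transitive ones.
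\end{abstract}

\section{Introduction}

Berge~\cite{berge} called a 0,\,1 matrix {\em balanced} if none of its square submatrices of odd order has exactly two ones in each row and column. The packing, covering and partitioning polytopes of such a matrix are integral; see the survey~\cite{ccv}. A 0,\,1 matrix can be viewed as a bipartite graph, with the rows and columns as vertices and the ones as edges. A {\em hole} is a chordless cycle of length at least 4, and a {\em $k$-hole} is a hole of length $k$. The matrix is balanced exactly when all holes of its graph have length divisible by 4, and then the graph is called {\em balanced} too. More generally, a bipartite graph is {\em balanceable} if its edges can be given weights $\pm1$ so that the total weight of each hole is divisible by 4.

Conforti, Cornu\'ejols and Rao~\cite{ccr} proved a decomposition theorem for balanced graphs. Its extended star cutsets are hard to use in an induction, and simple local structure has mostly been found in subclasses. Two distinct vertices are {\em twins} if they have the same neighbors. A vertex $u$ is {\em dominated} by a vertex $v\neq u$ if $N(u)\subseteq N(v)$. By a theorem of Golumbic and Goss~\cite{gg}, a bipartite graph in which all holes have length 4 has a dominated vertex or a vertex of degree at most 1. In their work on a conjecture of Conforti and Rao~\cite{cr-lin}, Aboulker, Radovanovi\'c, Trotignon, Trunck and Vu\v{s}kovi\'c treated two sparse subclasses. Here $R_{10}$ is the graph obtained from a cycle of length 10 by joining its five pairs of opposite vertices. It is balanceable and contains a 6-hole.

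\begin{theorem}[Aboulker et al.~\cite{arttv}]\label{old}
Every balanceable graph with no 4-hole has a vertex of degree at most 2. Every connected cubic balanceable graph other than $R_{10}$ has twins.
\end{theorem}

The second statement settled one of two conjectures of Morris, Spiga and Webb on regular balanced graphs. The other one concerns all degrees. An {\em $(l,t)$-cycle} is obtained from an edge (when $l=2$), or from a cycle of length $l\geq 8$ divisible by 4, by replacing every vertex with $t$ twins.

\begin{conjecture}[Morris, Spiga and Webb~\cite{msw}]\label{msw-conj}
Every connected vertex-transitive balanced graph with an edge is an $(l,t)$-cycle.
\end{conjecture}

This was proved in~\cite{msw} for Cayley graphs of abelian groups, and Theorem~\ref{old} implies it for cubic graphs and for graphs with no 4-hole.

In this paper we prove a local theorem for all balanced graphs, with no restriction on degrees or on 4-holes. Say that $u$ is {\em nearly dominated} by $v$ if
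\[
|N(u)\sm N(v)|=1 \quad\text{and}\quad |N(v)\sm N(u)|\geq 2 .
\]
In this case $v$ has larger degree than $u$.

\begin{theorem}\label{main}
Every balanced graph, and more generally every balanceable graph with no 6-hole, has a vertex that has degree at most 2, is dominated, or is nearly dominated.
\end{theorem}

So if a balanced matrix has at least three ones in each row and column, then it has two equal rows or columns, or some row (or column) is contained, except for at most one entry, in a row (or column) with more ones. For balanced graphs, both parts of Theorem~\ref{old} follow at once: in a graph with no 4-hole a dominated or nearly dominated vertex has degree at most 2, and in a regular graph no vertex is nearly dominated. The second argument works for every degree, so all regular balanced graphs of degree at least 3 have twins (Corollary~\ref{twins}). This gives Conjecture~\ref{msw-conj} (Corollary~\ref{vt}) and the list of edge-transitive balanced graphs (Corollary~\ref{et}).

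The earlier results suggest that the first two outcomes of Theorem~\ref{main} might be enough. They are not: there are balanced graphs of arbitrarily large minimum degree with no dominated vertex (Theorem~\ref{sharp}). Theorem~\ref{main} also fails for $R_{10}$. We do not treat balanceable graphs with 6-holes, so for those graphs Theorem~\ref{old} is not superseded.

The proof uses the decomposition results recalled in Section~\ref{decomposition}. As in~\cite{arttv}, we delete the neighborhood of an edge and look at a smallest component. Looking for a special vertex outside the neighborhood of a prescribed edge is also the strategy used for bisimplicial vertices in even-hole-free graphs~\cite{cs}. Without 4-holes, a minimal side of such a cutset has no star cutset~\cite[Lemma 4.1]{arttv}. With 4-holes two things go wrong. Vertices of the cutset may dominate one another, and the cutset may contain further edges that are the centers of crossing cutsets. Section~\ref{separating} provides the tools for both problems, and Section~\ref{proof} uses them to reduce the theorem to graphs with no extended star cutset. Those graphs are handled in Section~\ref{prime}, with the extreme 2-joins of Trotignon and Vu\v{s}kovi\'c~\cite{tv}. Section~\ref{regular} contains the corollaries and Section~\ref{examples} the examples.

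\subsection*{Terminology}

Graphs are finite, simple and bipartite, and the graphs in our statements are nonempty. We write $\cG$ for the class of balanceable graphs with no 6-hole. It contains the balanced graphs and is closed under taking induced subgraphs. Two sets of vertices are {\em complete} to each other if all edges between them are present. We identify a component with its vertex set. A vertex {\em touches} a set $D$ if it lies outside $D$ and has a neighbor in $D$.

For $S\subseteq V(G)$, the set $N[S]$ consists of $S$ and the vertices that touch $S$. For an edge $uv$ we write $N[uv]=N[\{u,v\}]$ and
\[
G_{uv}=G\sm N[uv].
\]
The edge $uv$ is {\em separating} if $G_{uv}$ has at least two components. If a component of $G_{uv}$ is a single vertex, then this vertex is dominated by $u$ or $v$.

\section{Decomposition theorems}\label{decomposition}

An {\em odd wheel} is a hole together with a vertex outside it, the {\em center}, that has an odd number of neighbors in the hole, and at least three. An {\em odd 3-path configuration} consists of three chordless paths between two nonadjacent vertices on opposite sides of the bipartition, such that any two of the paths induce a hole. We use the easy direction of the following theorem throughout.

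\begin{theorem}[Truemper~\cite{truemper}]
The balanceable graphs are the bipartite graphs that have no odd wheel and no odd 3-path configuration as an induced subgraph.
\end{theorem}

A graph is {\em basic} if it has a bipartition with one side consisting of vertices of degree at most 2. We need three kinds of decomposition of a connected graph $G$.

\medskip\noindent{\bf 2-join}\\
A {\em 2-join} is a partition $(X_1,X_2)$ of $V(G)$ with disjoint nonempty {\em special sets} $A_i,B_i\subseteq X_i$ for $i=1,2$, such that $A_1$ is complete to $A_2$, $B_1$ is complete to $B_2$, and no other edge joins $X_1$ to $X_2$. Each $G[X_i]$ is required to contain a path from $A_i$ to $B_i$, and not to be a chordless path if $|A_i|=|B_i|=1$.

\medskip\noindent{\bf 6-join}\\
A {\em 6-join} is a partition $(X_1,X_2)$ of $V(G)$ into sets of size at least 4, with disjoint nonempty sets $A_1,A_3,A_5\subseteq X_1$ and $A_2,A_4,A_6\subseteq X_2$, such that $A_i$ is complete to $A_{i+1}$ (indices modulo 6) and no other edge joins $X_1$ to $X_2$. A graph with a 6-join has a 6-hole.

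\medskip\noindent{\bf Extended star cutset}\\
An {\em extended star cutset} is a set whose deletion disconnects $G$ and that is a disjoint union $T\cup A\cup R$, where $T$ is complete to $A$, some $u\in T$ is complete to $R$, and $|A|\geq 2$ if $|T|\geq 2$. It is a {\em star cutset} if $|T|=1$.

\medskip

The next theorem combines results of Conforti, Cornu\'ejols, Kapoor and Vu\v{s}kovi\'c~\cite{cckv1}, Conforti and Rao~\cite{cr-st} and Yannakakis~\cite{yan}; see~\cite[Theorems 2.2--2.4 and Lemma 2.6]{arttv}.

\begin{theorem}\label{dt}
A connected balanceable graph with no 2-join, no 6-join and no extended star cutset is basic or is $R_{10}$.
\end{theorem}

The {\em block} $G_1$ of a 2-join $(X_1,X_2)$ is obtained from $G[X_1]$ by adding a {\em marker path}, with one end $a_2$ complete to $A_1$ and the other end $b_2$ complete to $B_1$. The marker path has length 4 or 5, with the parity of the paths from $A_2$ to $B_2$. We call $X_1$ a {\em minimal side} if no proper subset of $X_1$ is a part of a 2-join of $G$. The following facts come from~\cite{cckv2,tv}, and are stated in this form in~\cite[Lemmas 2.5, 3.1 and 3.3]{arttv}.

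\begin{lemma}\label{2join}
Let $(X_1,X_2)$ be a 2-join of a connected balanceable graph with no star cutset and no 6-join.
\begin{enumerate}[(i)]
\item For $i=1,2$, every component of $G[X_i]$ meets $A_i$ and $B_i$, every vertex of $A_i$ has a non-neighbor in $B_i$, and every vertex of $B_i$ has a non-neighbor in $A_i$.
\item $G_1$ is balanceable and has no star cutset and no 6-join.
\item If $X_1$ is a minimal side, then $|A_1|,|B_1|\geq 2$ and $G_1$ has no 2-join.
\end{enumerate}
\end{lemma}

\section{Graphs with no extended star cutset}\label{prime}

Call a graph {\em prime} if it is connected, has at least three vertices, and has no dominated vertex and no separating edge. A prime graph has minimum degree at least 2, since a vertex of degree 1 would be dominated.

\begin{lemma}\label{dstar}
Let $uv$ be an edge of a graph $G$ with no dominated vertex. If $\{u,v\}\subseteq S\subseteq N[uv]$ and $G\sm S$ is disconnected, then $uv$ is separating. In particular, a prime graph has no extended star cutset.
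\end{lemma}

\begin{proof}
A vertex of $N[uv]\sm S$ is dominated by neither $u$ nor $v$, so it has a neighbor in $G_{uv}$. Hence every component of $G\sm S$ meets $G_{uv}$, which proves the first statement. An extended star cutset with at least two vertices is a set $S$ of this form. If $u$ is a cut vertex of a prime graph, then $\{u,v\}$ is a cutset for any neighbor $v$ of $u$, because $v$ has degree at least 2.
\end{proof}

\begin{lemma}\label{block}
If $G\in\cG$ is prime and $X_1$ is a minimal side of a 2-join $(X_1,X_2)$ of $G$, then the block $G_1$ is basic.
\end{lemma}

\begin{proof}
By Lemma~\ref{dstar}, Lemma~\ref{2join} applies. We first show that no edge joins $A_1$ to $B_1$. Suppose that $u\in A_1$ is adjacent to $v\in B_1$, and let $v'\in B_1$ be a non-neighbor of $u$. The connected graph $G_{uv}$ contains $v'$ and avoids $A_2\cup B_2$, so $X_2=A_2\cup B_2$. Then some edge joins $A_2$ to $B_2$, and the same argument gives $X_1=A_1\cup B_1$. So $v'$ has a neighbor $u'\in A_1$. As $u'$ does not dominate $u$, some $v''\in B_1$ is adjacent to $u$ and not to $u'$. For nonadjacent $a\in A_2$ and $b\in B_2$, the cycle $auv''bv'u'a$ is a 6-hole, a contradiction.

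The graph $G_1$ is connected, and it is not $R_{10}$ since it has vertices of degree 2. By Theorem~\ref{dt} and Lemma~\ref{2join}, it remains to exclude an extended star cutset of $G_1$ with $|T|\geq 2$. If $z$ were dominated by $z'$ in $G_1$, then $\{z'\}\cup N(z)$ would be a star cutset, because $G_1$ is not complete bipartite. So by Lemma~\ref{dstar} it is enough to show that an edge $uv$ in a 4-hole of $G_1$ is not separating in $G_1$.

Neither $u$ nor $v$ is an interior vertex of the marker path. By the first paragraph and symmetry, we may assume that $u,v\notin B_1\cup\{b_2\}$ and $u\in X_1$. Put $v^*=v$ if $v\in X_1$, and choose $v^*\in A_2$ if $v=a_2$. The graphs $(G_1)_{uv}$ and $G_{uv^*}$ meet $X_1$ in the same set $Y$. The graph $G_{uv^*}$ is connected, and it meets $B_2$ by Lemma~\ref{2join}(i). So every component of $G[Y]$ meets $A_1\cup B_1$, and it meets $B_1$ if one of $u,v$ is in $A_1$. The part of the marker path in $(G_1)_{uv}$ is a subpath that contains $b_2$, and it also contains $a_2$ if $u,v\notin A_1$. Hence $(G_1)_{uv}$ is connected.
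\end{proof}

Let $C$ be a component of $G_{xy}$. A {\em tip} of $C$ is a vertex of $C$ with exactly one neighbor in $C$ and at least one neighbor outside $C$. Two tips $z_1,z_2$ form a {\em good pair} if one of the following holds:
\begin{itemize}
\item $z_1$ and $z_2$ are on the same side of the bipartition, and $N(z_1)\sm C$ and $N(z_2)\sm C$ are disjoint;
\item $N(z_1)\sm C$ is complete to $N(z_2)\sm C$.
\end{itemize}

\begin{lemma}\label{tips}
Let $z_1,z_2$ be a good pair of tips of a component $C$ of $G_{xy}$. Then $z_1$ is dominated, or it is nearly dominated by a vertex $z'$ with $N(z_1)\sm N(z')\subseteq C$.
\end{lemma}

\begin{proof}
Let $d$ be the neighbor of $z_1$ in $C$. We may assume that $N(z_1)\sm C\subseteq N(x)$. For a pair of the first kind take $z'=x$. Then $N(z_1)\sm N(x)=\{d\}$, while $N(x)\sm N(z_1)$ contains $y$ and a neighbor of $z_2$. For a pair of the second kind take $z'\in N(z_2)\sm C$. If $z'$ is adjacent to $d$, it dominates $z_1$. Otherwise $d\neq z_2$, so $N(z_1)\sm N(z')=\{d\}$ and $y,z_2\in N(z')\sm N(z_1)$.
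\end{proof}

\begin{lemma}\label{primecase}
Let $G\in\cG$ be prime, let $xy$ be an edge, and let $C=V(G_{xy})$. Then some vertex of $C$ has degree 2 and has both neighbors in $C$, or $C$ has a good pair of tips.
\end{lemma}

\begin{proof}
Suppose that neither outcome holds. By Theorem~\ref{dt} and Lemma~\ref{dstar}, there are two cases.

\medskip\noindent{\bf Case 1:} $G$ is basic.

\noindent We may assume that all vertices on the side of $y$ have degree 2. A 4-hole would contain twins, so $G$ has no cycle of length less than 8. Extend $yx$ to a path $yxazwz'$. Then $z,w,z'\in C$ and $w$ has degree 2, a contradiction.

\medskip\noindent{\bf Case 2:} $G$ has a 2-join.

\medskip\noindent{\bf Claim:} {\em Let $X_1$ be a minimal side that does not contain both $x$ and $y$. Then $X_1$ contains one of them, and $C$ has a tip whose only neighbor outside $C$ lies in $X_1$ and is adjacent to the other one.}

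\noindent{\em Proof of Claim:}
By Lemma~\ref{block}, $G_1$ is basic. By Lemma~\ref{2join}(iii), $a_2$ and $b_2$ have degree at least 3 in $G_1$. So $G[X_1]$ has a bipartition $(W,Z)$, inherited from $G$, with the following properties. The set $W$ contains $A_1\cup B_1$, each vertex of $A_1\cup B_1$ has exactly one neighbor in $Z$, and the other vertices of $W$ have degree 2 in $G$. Since $G$ has no twins, a vertex of $Z$ has at most one neighbor in $A_1$ and at most one in $B_1$.

We may assume that $x$ is on the side of $Z$. Then $x\in X_2$, for otherwise $y\in X_1$ too. By symmetry $x\notin B_2$, so $y\in X_2\cup A_1$. If $y\in X_2$, then $N[xy]\cap X_1\subseteq A_1$. If $y\in A_1$, then $N[xy]\cap X_1=A_1\cup\{z_0\}$, where $z_0$ is the neighbor of $y$ in $Z$.

Let $a\in A_1\sm\{y\}$, and let $z$ be its neighbor in $Z$. Then $z\in C$. Suppose that $z$ has a neighbor $w\notin A_1\cup B_1$. Then $w\in C$ has degree 2, so its other neighbor is not in $C$. Hence $y\in A_1$ and $xyz_0wzax$ is a 6-hole, a contradiction. So $z$ has exactly two neighbors, namely $a$ and a vertex of $B_1\subseteq C$. It follows that $a\notin C$. Thus $a$ is adjacent to $x$, and $z$ is a tip with $N(z)\sm C=\{a\}$. If $y\notin A_1$, then two choices of $a$ give a good pair of the first kind. So $y\in A_1$, and the claim is proved.

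\medskip

Let $(Y_1,Y_2)$ be a 2-join. Each $Y_i$ contains a minimal side, so by the claim each $Y_i$ meets $\{x,y\}$, say $y\in Y_1$ and $x\in Y_2$. The claim also gives tips $z_1,z_2$ with $N(z_1)\sm C=\{a\}$ and $N(z_2)\sm C=\{b\}$, where $a\in Y_1\cap N(x)$ and $b\in Y_2\cap N(y)$. All edges of the path $axyb$ join $Y_1$ to $Y_2$, so they lie between the same two special sets. Hence $ab$ is an edge, and $z_1,z_2$ is a good pair of the second kind, a contradiction.
\end{proof}

\section{Separating edges and dominated vertices}\label{separating}

The first two lemmas compare the components left by two edges with a common end.

\begin{lemma}\label{shared}
Let $uv$ be an edge of a balanceable graph $G$, and let $w\in N(u)\sm\{v\}$ and $s\in N(v)\sm\{u\}$. If two components of $G_{uv}$ are each touched by both $w$ and $s$, then $ws$ is an edge.
\end{lemma}

\begin{proof}
Otherwise $wuvs$ and a chordless path from $w$ to $s$ through each of the two components form an odd 3-path configuration.
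\end{proof}

\begin{lemma}\label{switch}
Let $G$ be a balanceable graph with no dominated vertex. Let $uv$ be a separating edge and $uw$ an edge that is not separating. Then for every component $D$ of $G_{uv}$, some vertex of $N(v)\sm N(w)$ touches $D$ and another component of $G_{uv}$. In particular, $w$ does not touch all components of $G_{uv}$.
\end{lemma}

\begin{proof}
Let $S$ be the set of vertices of $N(v)\sm N(w)$ that touch $D$, and suppose that none of them touches another component. Every vertex of $G_{uw}$ lies in $G_{uv}$ or in the stable set $N(v)\sm N(w)$. So no edge of $G_{uw}$ leaves $(D\sm N(w))\cup S$. Every component of $G_{uv}$ contains an edge, and hence a vertex of $G_{uw}$. Therefore $uw$ is separating, a contradiction. The last statement follows by Lemma~\ref{shared}.
\end{proof}

The third lemma will allow us to delete a dominated vertex from a cutset without making any vertex of the component dominated.

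\begin{lemma}\label{ladder}
Let $aucwa$ be a 4-hole of a graph $G\in\cG$. Let $a'$ be a vertex dominated by $a$ that is adjacent to $u$ and not to $w$. Suppose that $G_{uc}$ is connected and contains a neighbor of $a'$ and a neighbor of $w$. Then some component of $G_{au}$ is touched by $w$ and not by $c$.
\end{lemma}

\begin{proof}
Let $F$ be the union of the components of $G\sm N[\{a,u,c\}]$ that $w$ touches. The neighbors of $w$ in $G_{uc}$ are on the side of $a$, so they all lie in $F$. No neighbor of $a'$ lies in $F$. Take a shortest path in $G_{uc}$ from $N(a')$ to $F$, and let $Q=q\ldots t$ be this path without its last vertex. Then $q$ is the only neighbor of $a'$ in $Q$, the vertex $t$ is the only one of $Q$ that touches $F$, and none of $u,c,w$ has a neighbor in $Q$. Both $q$ and $t$ are adjacent to $a$. Let $k\geq 1$ be the number of neighbors of $a$ in $Q$.

Let $Z$ be a component of $G[F]$ touched by $t$, and let $P$ be a chordless path from $t$ to $w$ with interior in $Z$. The paths $Q$, $P$ and $wcua'q$ form a hole in which $a$ has $k+2$ neighbors. So $k$ is even.

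If no vertex of $N(c)\sm N(a)$ touches $Z$, then $Z$ is a component of $G_{au}$, and it is the one we need. So suppose that $s\in N(c)\sm N(a)$ touches $Z$, and let $P'$ be a chordless path from $t$ to $s$ with interior in $Z$. If $s$ has no neighbor in $Q$, then $Q$, $P'$ and $scua'q$ form a hole in which $a$ has $k+1$ neighbors. This is an odd wheel.

So let $g$ be the neighbor of $s$ in $Q$ closest to $q$, and let $t'$ be the last neighbor of $a$ before $g$ on $Q$. Note that $g\neq q,t$, since $g$ is on the side of $a$. If $g$ is adjacent to $t$, then $atgscua$ is a 6-hole. Otherwise consider the path $aucs$, the path formed by $at$ and $P'$, and the path $at'\ldots gs$ along $Q$. These three paths from $a$ to $s$ form an odd 3-path configuration, a contradiction.
\end{proof}

\section{Balanceable graphs with no 6-hole}\label{proof}

We prove the following stronger form of Theorem~\ref{main}.

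\begin{theorem}\label{rooted}
Let $xy$ be an edge of a connected graph $G\in\cG$, and let $C$ be a component of $G_{xy}$. Then one of the following holds:
\begin{enumerate}[(i)]
\item Some vertex of $C$ is dominated in $G$.
\item Some vertex of $C$ has degree 2 and has both neighbors in $C$.
\item Some vertex $z\in C$ with at least two neighbors in $C$ is nearly dominated by a vertex $z'$ with $N(z)\sm N(z')\subseteq C$.
\item $C$ has a good pair of tips.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a counterexample with $|C|$ minimum and, subject to this, with $|V(G)|$ minimum. As (i) fails, $|C|\geq 2$. Let $A$ and $B$ be the sets of neighbors of $x$ and of $y$, respectively, that touch $C$. If one of (i)--(iv) holds in the subgraph induced by $\{x,y\}\cup A\cup B\cup C$, then it holds in $G$. So
\[
V(G)=\{x,y\}\cup A\cup B\cup C .
\]
We show that $G$ is prime, which contradicts Lemma~\ref{primecase}. Each claim below remains true when $x,A$ are exchanged with $y,B$.

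\medskip\noindent{\bf Claim 1:} {\em For every edge $e$, no component of $G_e$ is a proper subset of $C$.}

\noindent{\em Proof of Claim:}
Such a component $D$ would satisfy one of (i)--(iv). The first three pass from $D$ to $C$. So $D$ has a good pair of tips $z_1,z_2$. If one of them has two neighbors in $C$, then $C$ satisfies (i) or (iii) by Lemma~\ref{tips}. Otherwise $N(z_i)\sm C=N(z_i)\sm D$ for $i=1,2$, and $C$ satisfies (iv). This proves Claim~1.

\medskip\noindent{\bf Claim 2:} {\em Let $a\in A$ and $u,c\in C$. Then $y$ touches every component of $G_{xa}$. If $au$ is an edge, then $x$ touches every component of $G_{au}$. If $uc$ is an edge, then $G_{uc}$ is connected.}

\noindent{\em Proof of Claim:}
None of these three graphs contains all of $C$, so by Claim~1 each of their components has a vertex outside $C$. In $G_{xa}$ this vertex is in $B$. The graph $G_{au}$ contains $y$ and not $x$, so each of its components meets $A\cup\{y\}$. The graph $G_{uc}$ contains $x$ and $y$, so each of its components contains both. This proves Claim~2.

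\medskip\noindent{\bf Claim 3:} {\em Let $a'\in A$ be dominated by $a\in A$.}
\begin{enumerate}[(a)]
\item {\em Every neighbor of $a$ in $B$ is adjacent to $a'$.}
\item {\em If $u\in C$ is adjacent to $a'$ and $c\in C$ is adjacent to $u$, then every common neighbor of $a$ and $c$ is adjacent to $a'$.}
\end{enumerate}

\noindent{\em Proof of Claim:}
Suppose that $b\in B$ is adjacent to $a$ and not to $a'$. Both $a'$ and $b$ have neighbors in $C=V(G_{xy})$. So Lemma~\ref{ladder}, applied to the 4-hole $axyba$, gives a component of $G_{xa}$ that $y$ does not touch. This contradicts Claim~2, and proves (a).

Suppose that $w$ is adjacent to $a$ and $c$ and not to $a'$. Then $aucwa$ is a 4-hole and $w\in B\cup C$. The vertex $w$ has a neighbor outside $N(u)$: if $w\in B$ take $y$, and if $w\in C$ use the failure of (i). This neighbor lies in $G_{uc}$, and so does the neighbor $x$ of $a'$. By Claim~2 and Lemma~\ref{ladder}, some component $Z$ of $G_{au}$ is touched by $w$ and $x$ and not by $c$. A chordless path from $w$ to $x$ through $Z$ forms a hole with $xa'ucw$. The neighbors of $a$ in this hole are $x,u,w$, so we have an odd wheel. This proves Claim~3.

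\medskip\noindent{\bf Claim 4:} {\em $G$ has no dominated vertex.}

\noindent{\em Proof of Claim:}
No vertex of $C$ is dominated. If $x$ is dominated by $b$, then $b\in B$ and $N[xy]\subseteq N[by]$. So $C\sm N(b)$ is a union of components of $G_{by}$. It is a nonempty proper subset of $C$, contrary to Claim~1.

By symmetry it remains to consider a vertex $a'\in A$ dominated by some vertex $a$. Since $a$ is adjacent to $x$ and has a neighbor in $C$, we have $a\in A$. The graph $G'=G\sm\{a'\}$ is connected, so $C$ satisfies one of (i)--(iv) in $G'$. We check that the same outcome holds in $G$.

In (i) and (iii), let $z\in C$ be dominated or nearly dominated by $z'$ in $G'$. In both cases $z'$ is adjacent to a neighbor $c\in C$ of $z$, and to all neighbors of $z$ in $G'\sm C$. If $z$ is adjacent to $a'$, then $z$ and hence $z'$ are adjacent to $a$, and so $z'$ is adjacent to $a'$ by Claim~3(b). Thus $N(z)\sm N(z')$ is the same in $G$ as in $G'$, and $N(z')\sm N(z)$ is no smaller.

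The vertex in (ii) is not adjacent to $a$, so it is not adjacent to $a'$.

In (iv), the two vertices $z_1,z_2$ are still tips in $G$. We may assume that $a'$, and hence $a$, is adjacent to $z_1$. If the pair is of the first kind, then $z_2$ is not adjacent to $a$, and so not to $a'$. If it is of the second kind, then $a$ is complete to $N(z_2)\sm C\subseteq B$, and so is $a'$ by Claim~3(a). In both cases the pair is good in $G$. This contradiction proves Claim~4.

\medskip\noindent{\bf Claim 5:} {\em Every separating edge joins $A$ to $B$.}

\noindent{\em Proof of Claim:}
The edge $xy$ is not separating, and by Claim~2 neither is an edge inside $C$. Let $a\in A$. Since $y$ touches every component of $G_{xa}$, Lemma~\ref{switch} shows that $xa$ is not separating. Now let $u\in C$ be adjacent to $a$. Since $x$ touches every component of $G_{au}$, the same lemma shows that $au$ is not separating. By symmetry this proves Claim~5.

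\medskip

Suppose from now on that $ab$ is a separating edge, with $a\in A$ and $b\in B$. In the rest of the proof, a {\em piece} is a component of $G_{ab}$. Put $U=N(a)\sm\{b\}$ and $S=N(b)\sm\{a\}$, so that $x\in U$ and $y\in S$. We describe holes by cyclic sequences of vertices and distinct pieces. A piece stands for the interior of a chordless path through it between the two vertices next to it in the sequence.

By Claim~1 every piece meets $A\cup B$, so it is touched by $x$ or $y$. Let $\cA$ be the set of pieces not touched by $y$, and $\cB$ the set of pieces not touched by $x$. These sets are disjoint, and they are nonempty by Lemma~\ref{switch} and Claim~5. Since $x$ and $y$ have no neighbors in $C$, Lemma~\ref{shared} gives:
\begin{itemize}
\item[$(*)$] a vertex of $S\cap C$ touches at most one piece outside $\cB$, and a vertex of $U\cap C$ touches at most one piece outside $\cA$.
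\end{itemize}
For $D\in\cA$, Lemma~\ref{switch} applied to $ab$ and $ax$ gives a vertex $s_D\in N(b)\sm N(x)=S\cap C$ that touches $D$ and another piece. Let $\beta(D)$ be the set of pieces other than $D$ that $s_D$ touches. By $(*)$ it is a nonempty subset of $\cB$. Symmetrically, for $E\in\cB$ we fix $u_E\in U\cap C$ such that the pieces it touches are $E$ and those of a nonempty set $\alpha(E)\subseteq\cA$.

\medskip\noindent{\bf Claim 6:} {\em If $D\in\cA$ and $u\in U\cap C$ touches a piece outside $\cB\cup\{D\}$, then $u$ is not adjacent to $s_D$.}

\noindent{\em Proof of Claim:}
Let $D'$ be such a piece, and suppose that $us_D$ is an edge. If $D'\in\cA$, then $(b,s_D,u,D',x,y)$ is a hole in which $a$ has three neighbors. If $D'\notin\cA$, take $E\in\beta(D)$. By $(*)$, $u$ does not touch $E$. So $(a,u,s_D,E,y,x)$ is a hole in which $b$ has three neighbors. This proves Claim~6.

\medskip\noindent{\bf Claim 7:} {\em Any two pieces of $\cA$ are touched by a common vertex of $U\cap C$.}

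\noindent{\em Proof of Claim:}
Let $J$ be the bipartite graph in which each piece is joined to the vertices of $U\cap C$ that touch it. The graph $G_{by}$ is connected and meets every piece, and its other vertices form the stable set $U\cap C$. So all pieces lie in one component of $J$. If the claim fails, some shortest path of $J$ between two pieces of $\cA$ has length at least 4. By $(*)$, of any two consecutive pieces on this path at least one is in $\cA$. So there is a chordless path $D,u,E,u',D'$ in $J$ with $D,D'\in\cA$.

If $E\in\cB$, then $(x,D,u,E,u',D')$ is a hole in which $a$ has three neighbors. So $E\notin\cB$. Then neither $s_D$ nor $s_{D'}$ touches $E$, and by Claim~6 neither is adjacent to $u$ or $u'$. So $(b,s_D,D,u,E,u',D',s_{D'})$ is a hole in which $a$ has three neighbors. This proves Claim~7.

\medskip\noindent{\bf Claim 8:} {\em The sets $\beta(D)$, $D\in\cA$, form a chain under inclusion, and so do the sets $\alpha(E)$, $E\in\cB$.}

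\noindent{\em Proof of Claim:}
Suppose that $E\in\beta(D)\sm\beta(D')$ and $E'\in\beta(D')\sm\beta(D)$. By Claim~7, some $u\in U\cap C$ touches $D$ and $D'$. By Claim~6 it is adjacent to neither $s_D$ nor $s_{D'}$, so by Lemma~\ref{shared} it touches neither $E$ nor $E'$. Then $(u,D,s_D,E,y,E',s_{D'},D')$ is a hole in which $b$ has three neighbors. By symmetry this proves Claim~8.

\medskip

By Claim~8, some $D\in\cA$ belongs to $\alpha(E)$ for every $E\in\cB$. For each $s\in S$ that touches $D$, let $\gamma(s)$ be the set of pieces outside $\cA$ that $s$ touches. These sets form a chain. Indeed, if $E\in\gamma(s)\sm\gamma(s')$ and $E'\in\gamma(s')\sm\gamma(s)$, then $b$ has three neighbors in the hole $(s,D,s',E',y,E)$. The chain contains the nonempty set $\gamma(s_D)=\beta(D)\subseteq\cB$. So we can fix $E\in\cB$ that belongs to every nonempty $\gamma(s)$.

The vertex $u_E$ touches $D$ and $E$, and $au_E$ is not separating by Claim~5. By Lemma~\ref{switch}, some $s\in S$ that is not adjacent to $u_E$ touches $D$ and another piece $D'$. By Lemma~\ref{shared}, $s$ does not touch $E$. Hence $\gamma(s)=\emptyset$ and $D'\in\cA$. By Claim~8 there is a piece $E'\in\beta(D)\cap\beta(D')$. Now $(s_D,D,s,D',s_{D'},E')$ is a hole in which $b$ has three neighbors, a contradiction.

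So $G$ has no separating edge. By Claim~4 it is prime, and Lemma~\ref{primecase} gives (ii) or (iv), a final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $G$ is connected and has minimum degree at least 3. Let $xy$ be an edge. If $G_{xy}$ has no vertices, then $y$ dominates every other neighbor of $x$. Otherwise apply Theorem~\ref{rooted} to a component of $G_{xy}$, and use Lemma~\ref{tips} if (iv) holds.
\end{proof}

\section{Regular balanced graphs}\label{regular}

A graph is {\em biregular} if it has a bipartition such that vertices on the same side have the same degree.

\begin{corollary}\label{twins}
Every biregular balanced graph of minimum degree at least 3 has twins. In particular, every $k$-regular balanced graph with $k\geq 3$ has twins.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, some vertex $u$ is dominated or nearly dominated by a vertex $v$. They have a common neighbor, and hence the same degree. So $u$ is dominated by $v$, and $N(u)=N(v)$.
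\end{proof}

Partition the vertices of a connected balanced graph $G$ into classes according to their neighborhoods, and let $G_0$ be the subgraph induced by one vertex from each class. Then $G_0$ is connected and balanced, and has no twins. Every automorphism of $G$ permutes the classes, and so induces an automorphism of $G_0$.

\begin{corollary}\label{vt}
Conjecture~\ref{msw-conj} is true.
\end{corollary}

\begin{proof}
If $G$ is vertex-transitive, then so is $G_0$, and all classes have the same size $t$. By Corollary~\ref{twins}, $G_0$ has degree at most 2. So it is an edge or a cycle of length divisible by 4, and this length is not 4 because $G_0$ has no twins.
\end{proof}

A graph is {\em arc-transitive} if its automorphism group is transitive on ordered pairs of adjacent vertices.

\begin{corollary}\label{et}
The connected edge-transitive balanced graphs with an edge are the complete bipartite graphs and the graphs obtained as follows. Take a connected arc-transitive bipartite graph with an edge, subdivide every edge once, and replace each old vertex with $s$ twins and each new vertex with $t$ twins, where $s,t\geq 1$.
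\end{corollary}

\begin{proof}
These graphs are edge-transitive. They are balanced because subdivision doubles all cycle lengths, and a hole that contains twins has length 4.

Conversely, let $G$ be connected, edge-transitive and balanced. Then $G_0$ is edge-transitive. All its edges have the same pair of degrees at their ends, and the same pair of class sizes. As $G_0$ is connected, degrees and class sizes are constant on each side. By Corollary~\ref{twins}, the degree on one side is 1 or 2. If it is 1, then $G_0$ is an edge and $G$ is complete bipartite. If it is 2, then $G_0$, having no twins, is obtained from a regular simple graph $F$ by subdividing every edge once. Every cycle of $F$ gives a hole of twice its length, so $F$ is bipartite. If $F$ is a cycle, it is arc-transitive. Otherwise the automorphisms of $G_0$ preserve the sides, and the edge-transitivity of $G_0$ says that $F$ is arc-transitive.
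\end{proof}

\section{Graphs with no dominated vertex}\label{examples}

The last outcome of Theorem~\ref{main} cannot be dropped, even if the bound 2 is replaced by any other constant.

\begin{theorem}\label{sharp}
For every $k\geq 2$ there is a balanced graph with minimum degree $k+1$ and no dominated vertex.
\end{theorem}

\begin{proof}
A {\em gadget} is the union of the paths $p_ie_im_{ij}f_jq_j$ for $1\leq i,j\leq k$. Add to it one vertex complete to the $p_i$ and one complete to the $q_j$. This {\em extended gadget} is obtained from $K_{k+1,k+1}$ by deleting an edge and subdividing all other edges once. So its cycles have length divisible by 4, and so do the paths of the gadget from any $p_i$ to any $q_j$.

A {\em ring} consists of four disjoint gadgets in cyclic order, with the $q_j$ of each gadget complete to the $p_i$ of the next. Call these four complete bipartite graphs {\em junctions}. Let $A$ be the set of vertices $m_{ij}$ of the first and third gadgets, and $B$ that of the second and fourth. The ring is bipartite, with $A$ and $B$ on opposite sides. A chordless path, or a hole of length greater than 4, uses at most two edges of a junction, and if it uses two then they share an end. This has three consequences.
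\begin{enumerate}[(a)]
\item {\em The ring is balanced.} The numbers of edges that a hole uses in the four junctions have the same parity. If they are odd, the hole consists of four junction edges and four paths across the gadgets. If they are even, the hole has length 4 or lies in an extended gadget.
\item {\em A chordless path with distinct ends in $A$ and no interior vertex in $A$ has length $2 \pmod 4$, and likewise for $B$.} If its ends are in the same gadget, its length is 2 or 6. Otherwise it consists of a path across a gadget and six more edges.
\item {\em A chordless path from $A$ to $B$ with no interior vertex in $A\cup B$ has length 5.} It consists of one junction edge and two edges on each side of it.
\end{enumerate}

Let $X$ and $Y$ be two copies of the set $\{1,\ldots,k\}^2$, and make $X$ complete to $Y$. A {\em line} is a row or a column of this grid. For each of the $2k$ lines $\ell$, let $X_\ell\subseteq X$ and $Y_\ell\subseteq Y$ be its copies. Add a ring $R_\ell$, and make its set $A$ complete to $X_\ell$ and its set $B$ complete to $Y_\ell$. The resulting graph $G$ is bipartite and has minimum degree $k+1$.

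No vertex is dominated, because every vertex is the only common neighbor of two others. For $m_{ij}$ take $e_i$ and $f_j$. For $e_i$ take $p_i$ and $m_{i1}$. For $p_i$ take $e_i$ and the vertex $q_1$ of the previous gadget. For $x\in X$ take a neighbor in each of the two rings that it touches. The other cases are symmetric.

Let $H$ be a hole of length greater than 4. By (a) and symmetry, we may assume that $H$ meets $X$. Each component of $H\sm(X\cup Y)$ is a path in one ring $R_\ell$. If this path lies between two distinct vertices of $X$ on $H$, then both are in $X_\ell$, so the path is a single vertex. The same holds for $Y$.

Suppose that $H$ meets $Y$. Then $H\cap(X\cup Y)$ is a path of length 1 or 2. Length 2 would make $H$ a 4-hole. So the length is 1, and $H$ has length 8 by (c). Now suppose that $H$ avoids $Y$. If $H$ has only one vertex in $X$, its length is divisible by 4 by (b). Otherwise $H$ alternates between $X$ and the rings. Two consecutive ring vertices belong to distinct lines with a common point, since $H$ is not a 4-hole. So rows and columns alternate, and again the length of $H$ is divisible by 4. Hence $G$ is balanced.
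\end{proof}

We do not know whether $R_{10}$ is the only connected balanceable graph for which the conclusion of Theorem~\ref{main} fails. Copies of $R_{10}$ can be glued to other graphs, and we end by noting that this disproves, as stated, a conjecture from~\cite{ccv} (see~\cite[Conjecture 1.2]{arttv}). It asserts that if every edge of a balanceable graph is the unique chord of a cycle, then every edge lies in an $R_{10}$.

\begin{proposition}
There is a balanceable graph on 54 vertices in which every edge is the unique chord of a cycle and some edge lies in no $R_{10}$.
\end{proposition}

\begin{proof}
Take a cycle of length 6 with a chord $e$ between opposite vertices, and glue a copy of $R_{10}$ along each of the six edges of the cycle. Every hole lies in one of the seven parts, and each part is balanceable. Reversing all weights at a vertex preserves the weights of holes modulo 4, so the weights of the parts can be made to agree on the shared edges. Hence the graph is balanceable. Every edge of $R_{10}$ is the unique chord of a cycle~\cite{arttv}, and so is $e$. Since $R_{10}$ is 3-connected, every copy of it lies in a single part, so no copy contains $e$.
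\end{proof}

\end{document}
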